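# Asymptotic formulas for the integer hull of the hyperbola and of the disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balog and Bárány proved that the convex hull of the lattice points in $\{x,y>0:\ xy\ge N\}$ has $\asymp N^{1/3}\log N$ vertices. We prove that the number of vertices is $cN^{1/3}\log N+c'N^{1/3}+O(N^{1/3-\delta})$, with explicit constants $c=0.23084\ldots$ and $c'$. The same method shows that the integer hull of a disc of radius $r$ has $(3.4536\ldots)r^{2/3}+O(r^{2/3-\delta})$ vertices, where previously an asymptotic was known only on average over $r$. We also obtain asymptotic formulas for the missed area.

## 1. Introduction

For a closed convex set $K\subset\mathbb R^2$ let $I(K)=\operatorname{conv}(K\cap\mathbb Z^2)$, and let $f_0$ denote the number of vertices. For a positive integer $N$ put $H_N=\{(x,y): x,y>0,\ xy\ge N\}$.

### Previous results

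Alcántara, Blanco, Criado and Santos [1] proved $N^{1/3}\ll f_0(I(H_N))\ll N^{1/3}\log N$. Balog and Bárány [3] then showed
$$f_0(I(H_N))\asymp N^{1/3}\log N .$$
With $N_1=\lfloor N^{1/3}\rfloor$, $N_2=\lceil N/N_1\rceil$ and $Q_N=H_N\cap[1,N_2]^2$, they also showed that the missed area $\mathcal A_N=\operatorname{Area}(Q_N\setminus I(Q_N))$ has order $N^{1/3}\log N$.

For the integer hull $P_r$ of the disc of radius $r$ about the origin, Balog and Bárány [2] proved $f_0(P_r)\asymp r^{2/3}$. Balog and Deshouillers [4] proved that the average of $r^{-2/3}f_0(P_r)$ over short intervals of $r$ tends to $3.453\ldots$. Huxley [9] studied averages over translations for smooth ovals. The existence of $\lim r^{-2/3}f_0(P_r)$ is stated as likely in [3]. To my knowledge, no asymptotic formula without averaging was known in either problem.

### New results

The *lattice length* $|E|$ of an edge $E$ is the number of lattice points on it minus one. For $\kappa\in\{2,3,\dots,\infty\}$ put
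$$V_\kappa(K)=\sum_E\min(|E|,\kappa-1),$$
summed over the bounded edges of $I(K)$. Thus $V_2$ counts these edges and $V_\infty$ is their total lattice length. Write $D=x^2-y^2$ and
$$J_\kappa(n)=\int_1^\kappa\!\!\int_0^1\frac{\cos(\pi nx)\cos(\pi ny)}{D^{2/3}}\,dy\,dx,\qquad J_\kappa=J_\kappa(0).$$
Numerically $J_2=0.753478\ldots$. The substitution $y=x\tau$ gives $J_\infty=\frac{3\sqrt\pi\,\Gamma(1/3)}{4\,\Gamma(5/6)}=3.1549\ldots$.

In the following theorems $\delta>0$ is an absolute constant, which we do not optimise. Euler's constant is $\gamma_0$, and $\sigma_{-1}(n)=\sum_{d\mid n}1/d$.

**Theorem 1.** *We have*
$$V_\kappa(H_N)=c_\kappa N^{1/3}\log N+c_\kappa'N^{1/3}+O(N^{1/3-\delta}),$$
*where $c_\kappa=\dfrac{12\cdot 2^{1/3}}{5\pi^2}J_\kappa$ and*
$$c'_\kappa=\frac{36\cdot2^{1/3}}{5\pi^2}\left[\int_1^\kappa\!\!\int_0^1\Big(\frac13\log\frac{16}{D^2}+2\gamma_0-2\frac{\zeta'(2)}{\zeta(2)}-\frac75\Big)\frac{dy\,dx}{D^{2/3}}+4\sum_{n\ge1}\sigma_{-1}(n)J_\kappa(n)\right].$$
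*The series converges absolutely. In particular,*
$$f_0(I(H_N))=c_2N^{1/3}\log N+c_2'N^{1/3}+O(N^{1/3-\delta}),\qquad c_2=0.23084\ldots$$

An *oval* is a compact convex set $K_0$ with $C^\infty$ boundary of positive curvature. Its affine perimeter is $\operatorname{ap}(K_0)=\int_0^{2\pi}\rho^{2/3}d\varphi$, where $\rho$ is the radius of curvature and $\varphi$ is the normal angle.

**Theorem 2.** *For every oval $K_0$, uniformly in $z_0\in\mathbb R^2$, as $r\to\infty$,*
$$V_\kappa(rK_0+z_0)=\frac{36}{5\pi^2}J_\kappa\operatorname{ap}(K_0)\,r^{2/3}+O_{K_0}(r^{2/3-\delta}).$$
*In particular $\lim r^{-2/3}f_0(P_r)$ exists and equals $\frac{72}{5\pi}J_2=3.4536\ldots$.*

This value agrees with the average found in [4].

**Theorem 3.** *We have*
$$\mathcal A_N=\tfrac12c_\infty N^{1/3}\log N+\big(\tfrac12c'_\infty-\tfrac56\big)N^{1/3}+O(N^{1/3-\delta}),\qquad \tfrac12c_\infty=0.48329\ldots$$
*For $K=rK_0+z_0$ as in Theorem 2,*
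$$\operatorname{Area}(K\setminus I(K))=\frac{18}{5\pi^2}J_\infty\operatorname{ap}(K_0)\,r^{2/3}+O_{K_0}(r^{2/3-\delta}).$$

### Method

As in [2, 4], we count edges by their primitive normals. Whether $(a,b)$ is an edge normal depends essentially on the curvature, on the fraction $\bar a/b$, and on two phases locating the lattice relative to the point of tangency. The main step, Proposition 9, shows that these phases are equidistributed for each individual $N$ or $r$.

A change of lattice basis turns the relevant Weyl sums into sums of $e(dh(a,b)+n\bar a/b)$, where $h$ is the support function. We bound these by differencing and Weil's theorem, in the spirit of [6]. Theorem 3 follows through Pick's formula; compare the use of the integer hull for the circle problem in [5].

## 2. Notation and tools

We write $e(x)=e^{2\pi ix}$. The symbol $\sum^*$ denotes a sum over primitive vectors $q=(a,b)$. In $\bar a/b$, the numerator is the inverse of $a$ modulo $b$. Rectangles are axis-parallel.

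We treat two cases together.

* **Hyperbola:** $K=H_N$ and $X=N^{1/3}$. Here $B$ is any number in $[1,\sqrt X]$, and $A=X/B$.
* **Oval:** $K=rK_0+z_0$, $X=r^{2/3}$ and $A=B=\sqrt X$.

Let $h(q)=\min_{z\in K}q\cdot z$. This function is homogeneous of degree one, and the minimum is attained at $\nabla h(q)$. Subscripts on $h$ denote partial derivatives. Put $\mu(q)=-8h_{11}(q)/b^2$. For the hyperbola,
$$h=2\sqrt{Nab},\qquad \mu=4(X/ab)^{3/2}.$$
For the oval, $\mu=8r\rho(q)/|q|^3$, where $\rho(q)$ is the radius of curvature of $K_0$ at the point with inner normal $q$.

For $Z\ge2$ let $\Omega_Z=[A/Z,AZ]\times[B/Z,BZ]$. The letters $C,\delta$ denote positive absolute constants that may change from line to line. Implied constants may depend on $K_0$, but not on $B$, $Z$ or $z_0$. On $\Omega_Z$,
$$\partial_1^i\partial_2^jh\ll Z^CX^2A^{-i}B^{-j}\quad(2\le i+j\le6),\qquad Z^{-C}\ll\mu\ll Z^C. \tag{1}$$

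Call a quantity **negligible** if it is $O(Z^CX^{1-\delta})$. Every quantity that we prove negligible is trivially $O(Z^CX)$. We may therefore assume that $X$ is large and that $Z\le X^\varepsilon$, for a small absolute $\varepsilon$. A bound
$$Z^C\big(XR^{-1/2}+R^CX^{1-\delta}\big)\quad\text{valid for all integers }2\le R\le X^\varepsilon \tag{2}$$
implies negligibility: take $R$ to be a small power of $X$.

We use the Erdős–Turán–Koksma inequality and the following standard results.

**(T1) Derivative tests** [12, Theorems 5.11, 5.13]. Let $f$ be real and smooth on an interval of length at most $M$, where $M\ge1$. Then
$$\sum e(f(n))\ll\begin{cases}M\lambda^{1/6}+M^{1/2}\lambda^{-1/6}&\text{if }|f'''|\asymp\lambda,\\ M\lambda^{1/30}+M^{7/8}\lambda^{-1/30}&\text{if }|f^{(5)}|\asymp\lambda.\end{cases}$$

**(T2) Van der Corput's inequality** [10, Ch. 8]. If $|f|\le1$, $f$ is supported in $[1,M]$, and $1\le H\le M$, then
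$$\Big|\frac1M\sum_af(a)\Big|^2\ll\frac1H+\max_{1\le k\le H}\Big|\frac1M\sum_af(a)\overline{f(a+k)}\Big|.$$

**(T3) Weil's bound** (see [11, §4]). If a rational function $f$ over $\mathbb F_p$ has bounded degree and has a simple pole, then $\sum_xe(f(x)/p)\ll\sqrt p$, where the poles are omitted from the sum.

**(T4) Completion** [10, Ch. 12]. Suppose $\Psi$ has period $b$ and $|\sum_{a\bmod b}\Psi(a)e(ja/b)|\le S$ for all $j$. Then the sum of $\Psi$ over an interval of length at most $M$ is $\ll(M/b+\log2b)S$. Completion and Weil's bound for Kloosterman sums also give, for $n\neq0$ and any interval $I$,
$$\sum_{a\in I,\ (a,b)=1}e(n\bar a/b)=\frac{|I|}b\,\mathfrak c_b(n)+O(|n|b^{3/5}). \tag{3}$$
Here $\mathfrak c_b(n)$ is Ramanujan's sum. It satisfies $|\mathfrak c_b(n)|\le|n|$ and $\sum_b\mathfrak c_b(n)b^{-2}=\sigma_{-1}(|n|)/\zeta(2)$.

## 3. Local geometry

For primitive $q$, let $L(q)$ be the lattice length of the edge of $I(K)$ with inner normal $q$, or $0$ if there is no such edge. Put $L_\kappa(q)=\min(L(q),\kappa-1)$. We measure chords perpendicular to $q$ in units of $|q|$, the spacing of lattice points along them.

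**Lemma 4.** *We have $L(q)\ll1+\sqrt{\mu(q)}$ for all $a,b\geq1$ in the hyperbola case, and for $|q|\le\sqrt r$ in the oval case.*

*Proof.* The chord of $H_N$ on $q\cdot z=k$ has length $\sqrt{k^2-4abN}/(ab)$. If the edge lies on this line, the preceding line contains no lattice point of $H_N$. Hence $(k-1)^2<4abN+(ab)^2$, and
$$L(q)^2<1+\frac{2k-1}{(ab)^2}\le4+\mu.$$

An oval lies between two discs of radii $\asymp r$ tangent to it at $\nabla h(q)$, by Blaschke's rolling theorem. So the chord on $q\cdot z=h(q)+t$ has length $\asymp\sqrt{\mu t}$ as long as $t/|q|=O(1)$. The first line containing a lattice point of $K$ therefore has $t\ll1+1/\mu$, which is in this range. The bound follows. ∎

For primitive $q$ with $a,b\ge1$ define
$$\gamma(q)=\{\bar a/b\},\qquad \alpha(q)=\{-h(q)\},\qquad \beta(q)=\gamma(q)h(q)-h_1(q)/b .$$
The vector $q'=\gamma q-(1/b,0)$ is integral and $\det(q,q')=1$. Thus $(q\cdot z,\,q'\cdot z)$ are lattice coordinates. The lattice lines with normal $q$ that meet $K$ have the form $q\cdot z=h(q)+\alpha+j$, with integers $j\ge0$.

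**Lemma 5.** *Let $q\in\Omega_Z$ be primitive and $0\le t\ll Z^{O(1)}$. The endpoints of the chord of $K$ on $q\cdot z=h(q)+t$ satisfy*
$$q'\cdot z=\beta+\gamma t\pm\tfrac12\sqrt{\mu t}+O(Z^C/X).$$

*Proof.* Parametrise the boundary by $z(\tau)=\nabla h(a+\tau/b,b)$. Put
$$t(\tau)=q\cdot z(\tau)-h(q),\qquad \xi(\tau)=(z_1(\tau)-z_1(0))/b.$$
Then $q'\cdot z(\tau)=\beta+\gamma t(\tau)-\xi(\tau)$.

For $|\tau|\ll Z^{O(1)}$, (1) gives $\xi'=-\frac\mu8(1+O(Z^C/X))$. Since $(a+\tau/b,b)\cdot z'(\tau)=0$, we have $t'=-\tau\xi'$. Hence $\xi=-\mu\tau/8$ and $t=\mu\tau^2/16$, each up to a factor $1+O(Z^C/X)$. Eliminating $\tau$, for each of its two signs, proves the lemma. ∎

This leads to a parabolic model. Given $\mu>0$, $\alpha\in[0,1)$ and real $\beta,\gamma$, put
$$E_j^\pm=\beta+\gamma(\alpha+j)\pm\tfrac12\sqrt{\mu(\alpha+j)},\qquad \nu_j=\#\big(\mathbb Z\cap[E_j^-,E_j^+]\big)\qquad(j\ge0),$$
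and $\nu_{-1}=0$. Let $F(\mu,\gamma;\alpha,\beta)=\min(\nu_j,\kappa)-1$, where $j$ is the first index with $\nu_j>0$. Define
$$G(\mu,\gamma)=\int_0^1\!\!\int_0^1F(\mu,\gamma;\alpha,\beta)\,d\alpha\,d\beta .$$

**Lemma 6.** *We have $G(\mu,\gamma)=\sum_{n\in\mathbb Z}g_n(\mu)e(n\gamma)$, where*
$$g_n(\mu)=\int_1^\kappa\!\!\int_0^1\cos(\pi nx)\cos(\pi ny)\Big(1-\frac D\mu\Big)_+dy\,dx. \tag{4}$$
*Moreover $0\le F\le\sqrt{1+\mu}$, $\ 0\le G\le\min(\mu,\sqrt\mu)$, and $|g_n(\mu)|\le\min(\mu^2,n^{-2})$ for $n\ne0$.*

*Proof.* The $\nu_j$ count lattice points on consecutive lattice lines in a convex region. We claim that if $\nu_j\ge2$ and $\nu_{j-1}=0$, then $\nu_i=0$ for all $i<j$. Otherwise take the largest $i<j$ with $\nu_i>0$. A point on line $i$ and two adjacent points on line $j$ span a triangle with no other lattice point. Its area is $1/2$, so $i=j-1$, a contradiction.

Now let $j$ be the first index with $u:=\mu(\alpha+j)\ge1$. Then $\nu_j\ge1$, and $\nu_i\le1$ for $i<j$. By the claim,
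$$F=(\min(\nu_j,\kappa)-1)(1-\nu_{j-1}).$$
For uniform $(\alpha,\beta)$, the variables $u\in[1,1+\mu)$ and $s=\beta+\gamma(\alpha+j)\bmod1$ are uniform and independent. Write $\nu(\ell,s)=\#(\mathbb Z\cap[s-\ell/2,s+\ell/2])$. Almost everywhere,
$$F=\big(\nu(\min(\sqrt u,\kappa),s)-1\big)\big(1-\nu(\sqrt{(u-\mu)_+},s-\gamma)\big).$$
We have $F\le\nu_j-1\le\sqrt{1+\mu}$. Integrating over $s$ gives $G\le\sqrt{1+\mu}-1\le\min(\mu,\sqrt\mu)$.

The $n$th Fourier coefficient of $\nu(\ell,\cdot)$ is $\int_0^\ell\cos(\pi nx)\,dx$, and $\nu(1,\cdot)=1$ almost everywhere. Parseval's identity gives the Fourier expansion of $G$, with
$$g_n(\mu)=\frac1\mu\int_1^{1+\mu}\Big(\int_1^{\min(\sqrt u,\kappa)}\cos\pi nx\,dx\Big)\Big(\int_{\sqrt{(u-\mu)_+}}^1\cos\pi ny\,dy\Big)du .$$
Each inner integral has modulus at most $\min(\mu,1/|n|)$. For fixed $x,y$, the range of $u$ is $x^2\le u\le y^2+\mu$. This gives (4). ∎

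It follows that $G$ is even in $\gamma$, and that $G(\mu,\gamma)-G(\mu,\gamma')\ll|\gamma-\gamma'|^{1/2}$ uniformly in $\mu$. Since $\int_0^\infty(1-D/\mu)_+\mu^{-5/3}d\mu=\frac9{10}D^{-2/3}$, we also obtain
$$J_\kappa(n)=\frac{10}9\int_0^\infty g_n(\mu)\mu^{-5/3}d\mu\ll|n|^{-4/3}\qquad(n\neq0). \tag{5}$$

## 4. Exponential sums

**Lemma 7.** *Suppose $B\ge X^{1/10}$. Let $\mathcal R\subset\Omega_Z$ be a rectangle, and let $d,n$ be integers with $1\le|d|\le Z$ and $|n|\le Z$. Then*
$$\sum_{q\in\mathcal R}^*e\big(dh(q)+n\bar a/b\big)$$
*is negligible.*

*Proof.* **Case $n\ne0$.** Write $b=b_1b_2$, where $b_1$ is the product of the primes dividing $b$ exactly once. Then $b_2$ is squarefull. There are $O(ZB^{3/4})$ values $b\le ZB$ with $b_2>\sqrt B$, and their contribution is negligible.

Fix any other $b$. Let $S_b$ be the sum over $a$, and put $M=ZA$. Four applications of (T2) give
$$\Big|\frac{S_b}M\Big|^{16}\ll\frac1H+\max_{k\in\{1,\dots,H\}^4}\Big|\frac1M\sum_{a\in I_k}\Psi_k(a)e(\phi_k(a))\Big|.$$
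Here $I_k$ is an interval and, with $\omega$ running over $\{0,1\}^4$,
$$\phi_k(a)=d\sum_\omega(-1)^{|\omega|}h(a+\omega\cdot k,b),\qquad \Psi_k(a)=e\Big(\frac nb\sum_\omega(-1)^{|\omega|}\,\overline{a+\omega\cdot k}\Big).$$
We set $\Psi_k(a)=0$ unless all the inverses exist. By (1) and $X\le A^2$,
$$\phi_k'\ll Z^CH^4X^2A^{-5}\le Z^CH^4/A.$$
So $\phi_k$ has total variation $O(Z^CH^4)$ on $I_k$.

Let $\Delta=|n|\prod_{\omega\ne0}(\omega\cdot k)$, so that $1\le\Delta\ll ZH^{15}$. The complete sum $\sum_{a\bmod b}\Psi_k(a)e(ja/b)$ factors by the Chinese remainder theorem. If $p\mid b_1$ and $p\nmid\Delta$, the rational function in the factor modulo $p$ has a simple pole at $0$. That factor is $O(\sqrt p)$ by (T3). Bounding the other factors trivially, the complete sum is
$$\ll b^{1/100}b_2(b_1\Delta)^{1/2}\ll Z^CH^8B^{3/4+1/100}.$$
By (T4), sums of $\Psi_k$ over subintervals of $I_k$ are $\ll Z^CH^8AB^{-1/5}$. Partial summation now gives
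$$|S_b/M|^{16}\ll H^{-1}+Z^CH^{12}B^{-1/5}.$$
Take $H=\lfloor B^{1/65}\rfloor$ and sum over $b$.

**Case $n=0$.** We first bound the sum without the primitivity condition. We claim that $\mathcal R$ splits into $O(Z^C)$ rectangles, on each of which
$$|d\,\partial_w^5h|\asymp\lambda,\qquad Z^{-C}X^2A^{-5}\ll\lambda\ll Z^CX^2A^{-5},$$
for some $\lambda$ and some $w\in\{(1,i):0\le i\le5\}$.

For the hyperbola, take $w=(1,0)$ and dyadic rectangles.

For the oval, derivatives of $h$ of order $j\ge2$ are homogeneous of degree $1-j\ne0$. If all fifth derivatives vanished at a point, Euler's identity would force all fourth, third and second derivatives to vanish there. This contradicts $\rho>0$. So the binary quintic $w\mapsto\partial_w^5h(q)$ is nonzero, and cannot vanish at all six of our vectors. By compactness, $\max_w|\partial^5_wh(q)|\asymp r|q|^{-4}$. The sixth derivatives are $O(r|q|^{-5})$, so squares whose side is a small multiple of $A/Z$ will do. This proves the claim.

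In both cases, the lattice points of each piece lie on $O(ZB)$ lines parallel to $w$, with $O(ZA)$ consecutive points on each. Since $A\le X\le A^2$, we have $Z^{-C}A^{-3}\ll\lambda\ll Z^CA^{-1}$. By (T1), each line contributes $O(Z^CA^{39/40})$. The unrestricted sum is therefore negligible.

Finally apply Möbius inversion, using $h(gq)=gh(q)$. Divisors $g>R$ contribute $O(Z^2X/R)$. For $g\le R$, apply the unrestricted bound with $ZR$ in place of $Z$. The result has the form (2). ∎

Let $\mathcal B$ be the set of triples $(a,b,\gamma)$ with $a,b\ge1$ coprime and $\gamma\in\bar a/b+\mathbb Z$. Through $q'=\gamma q-(1/b,0)$, these triples correspond bijectively to the bases $(q,q')$ of $\mathbb Z^2$ with determinant $1$ and $a,b\ge1$.

**Lemma 8.** *Suppose $B\ge X^{1/10}$, and let $d$ be an integer with $1\le|d|\le Z$. Let $W$ be a $C^1$ function supported in $[1/Z,Z]^2\times[-Z,Z]$, with $|W|,|\nabla W|\le Z$. Then*
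$$\sum_{(a,b,\gamma)\in\mathcal B}W(a/A,b/B,\gamma)\,e(dh(a,b))$$
*is negligible.*

*Proof.* The periodisation $\sum_jW(u,v,\gamma+j)$ has size and Lipschitz constant $O(Z^2)$. Replace it by its Fejér mean of order $R$ in $\gamma$. Then replace each Fourier coefficient by a constant on each square of a grid of side $1/R$ in $(u,v)$. The uniform error is $O(Z^2R^{-1/2})$, because Fejér means preserve the Lipschitz bound in $(u,v)$.

What remains is a combination of $O(Z^2R^3)$ sums as in Lemma 7, with parameter $ZR$ and coefficients $O(Z^2)$. This gives a bound of the form (2). ∎

**Proposition 9.** *Let $\mathcal R\subset\Omega_Z$ be a rectangle and $I\subset[0,1)$ an interval. Let $(l,m)\ne(0,0)$ be integers with $|l|,|m|\le Z$. Then*
$$S=\sum^*_{q\in\mathcal R,\ \gamma(q)\in I}e\big(lh(q)+m\beta(q)\big)$$
*is negligible.*

*Proof.* **Case $B<X^{1/10}$.** This occurs only for the hyperbola. Fix $b$ and the class of $a$ modulo $b$, which fixes $\gamma$. There are $O(Z^2B^2)$ such choices. The phase is
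$$2(l+m\gamma)\sqrt{Nab}-m\sqrt{N/(ab)} .$$

If $l+m\gamma\ne0$, then $|l+m\gamma|\ge1/b$. The third $a$-derivative of the second term is then $O(Z/a)$ times that of the first. In this case put $T=|l+m\gamma|X^2$. If $l+m\gamma=0$, then $m\ne0$, and we put $T=|m|X$. In both cases $X\le T\le2ZX^2$.

Write $a=a_0+bj$ and $M=A/B\ge X^{4/5}$. On each dyadic range of $a$, the third derivative in $j$ has constant order of magnitude, within a factor $O(Z^{C})$ of $T/M^3$. By (T1), the sum over $j$ is
$$\ll Z^CM\big((T/M^3)^{1/6}+T^{-1/6}\big)\ll Z^CMX^{-1/15}.$$
Since $B^2M=X$, we get $S\ll Z^CX^{14/15}$.

**Case $B\ge X^{1/10}$.** Write $(l,m)=d(l_0,m_0)$ with $\gcd(l_0,m_0)=1$, and put $\theta=l_0+m_0\gamma$. After splitting $I$ in two, and changing the signs of $d,l_0,m_0$ if necessary, we may assume that $\theta\ge0$ on $I$. Choose integers $|l_1|,|m_1|\le Z$ with $l_0m_1-l_1m_0=1$.

*Smoothing.* In the coordinates $(u,v,\gamma)=(a/A,b/B,\gamma)$, the sum runs over a box. Replace its indicator by a smooth function $W$ with $0\le W\le1$ and $\nabla W\ll R$. We take $W=0$ within distance $1/R$ of the complement of the box, and $W=1$ at distance at least $2/R$ from that complement.

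The number of primitive $q\in\Omega_Z$ with one of $u,v,\gamma(q)$ in a given interval of length $2/R$ is
$$\ll Z^CX(1/R+1/B). \tag{6}$$
For $u$ and $v$ this is clear. For $\gamma$, each $b$ allows at most $2b/R+1$ classes of $a$, each with at most $ZA/b+1$ members. So (6) bounds the cost of smoothing. On the support of $W$ we have $1/R\le\theta\le2Z$. Put $Y=ZR$.

*Change of basis.* Let
$$p=l_0q+m_0q'=(\theta a-m_0/b,\ \theta b),\qquad p'=l_1q+m_1q' .$$
By homogeneity, Taylor's formula and (1),
$$h(p)=\theta\,h\Big(a-\frac{m_0}{\theta b},b\Big)=\theta h(q)-\frac{m_0h_1(q)}b-\frac{m_0^2\mu(q)}{16\,\theta}+O(Y^C/X).$$
The first two terms on the right equal $l_0h(q)+m_0\beta(q)$. Therefore
$$e\big(lh(q)+m\beta(q)\big)=e(dh(p))\,e\Big(\frac{dm_0^2\mu(q)}{16\,\theta}\Big)+O(Y^C/X). \tag{7}$$

The map $(q,q')\mapsto(p,p')$ permutes the bases of $\mathbb Z^2$ of determinant $1$. In our coordinates it is
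$$\Phi(u,v,\gamma)=(\tilde u,\tilde v,\tilde\gamma)=\Big(\theta u-\frac{m_0}{Xv},\ \theta v,\ \frac{l_1+m_1\gamma}\theta\Big).$$
Put $\tilde\theta=m_1-m_0\tilde\gamma=1/\theta$. Then $\Phi$ is a diffeomorphism of $\{v,\theta>0\}$ onto $\{\tilde v,\tilde\theta>0\}$, with inverse
$$\Big(\tilde\theta\tilde u+\frac{m_0}{X\tilde v},\ \tilde\theta\tilde v,\ \frac{l_0\tilde\gamma-l_1}{\tilde\theta}\Big).$$
Define
$$\widetilde W=\Big(W\cdot e\big(dm_0^2\mu/(16\theta)\big)\Big)\circ\Phi^{-1},$$
extended by zero. Since $Y\le X^{2\varepsilon}$, these formulas and (1) show that $\widetilde W$ is smooth, is supported in $[Y^{-C},Y^C]^2\times[-Y^C,Y^C]$, and has gradient $O(Y^C)$.

By (7), the smoothed sum equals
$$\sum_{(p_1,p_2,\tilde\gamma)\in\mathcal B}\widetilde W(p_1/A,p_2/B,\tilde\gamma)\,e(dh(p))+O(Y^C).$$
This is $O(Y^CX^{1-\delta})$ by Lemma 8. Together with (6), we obtain a bound of the form (2). ∎

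## 5. Replacing each direction by its mean

**Proposition 10.** *For every rectangle $\mathcal R\subset\Omega_Z$, the sum*
$$\sum_{q\in\mathcal R}^*\big(L_\kappa(q)-G(\mu(q),\bar a/b)\big)$$
*is negligible.*

*Proof.* Divide $\mathcal R\times[0,1)$ into $O(Z^2R^3)$ cells with sides at most $A/R$, $B/R$ and $1/R$. Fix a cell, and let $\mathcal P$ be the set of primitive $q$ with $(q,\gamma(q))$ in it. Let $\mu_*,\gamma_*$ be the values of $\mu,\gamma$ at one point of the cell. Put $j_0=\lceil1/\mu_*\rceil\ll Z^C$.

Divide the torus of pairs $(\alpha,\beta\bmod1)$ into $R^2$ squares of side $1/R$. Apply the Erdős–Turán–Koksma inequality with frequencies up to a small power of $X$, and use Proposition 9. For each square, the number of $q\in\mathcal P$ with $(\alpha(q),\beta(q))$ in that square is then
$$|\mathcal P|/R^2+O(Z^CX^{1-\delta}). \tag{8}$$

By (1), there is an $\eta\ll Z^CR^{-1/2}$ with the following two properties for all $j\le j_0$.

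* The endpoints $E_j^\pm$ vary by at most $\eta$ as $(q,\gamma)$ ranges over the cell and $(\alpha,\beta)$ over one square.
* The error in Lemma 5 at $t=\alpha+j$ is at most $\eta$.

Call a square *good* if, at its centre and with parameters $\mu_*,\gamma_*$, every $E_j^\pm$ with $j\le j_0$ has distance more than $2\eta$ from $\mathbb Z$. At every point of a bad square, some such endpoint is within $3\eta$ of $\mathbb Z$. Integrating first over $\beta$ shows that the bad squares have total area $O(j_0\eta)=O(Z^CR^{-1/2})$.

On the product of the cell and a good square, the numbers $\nu_0,\dots,\nu_{j_0}$ are constant, and $\nu_{j_0}\ge1$. By Lemma 5 they equal the numbers of lattice points on the corresponding chords of $K$. Hence $F$ is constant there, and equals $L_\kappa(q)$ for every $q\in\mathcal P$ that falls in the square.

Both $F$ and $L_\kappa$ are $O(Z^C)$, by Lemmas 4 and 6. So (8) gives
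$$\sum_{q\in\mathcal P}L_\kappa(q)=|\mathcal P|\big(G(\mu_*,\gamma_*)+O(Z^CR^{-1/2})\big)+O(Z^CR^2X^{1-\delta}).$$
The constancy of $F$ over good squares also gives $G(\mu(q),\gamma(q))=G(\mu_*,\gamma_*)+O(Z^CR^{-1/2})$ for $q\in\mathcal P$. Summing over the cells yields a bound of the form (2). ∎

## 6. Proof of Theorem 1

The bounded edges of $I(H_N)$ form a chain from $(1,N)$ to $(N,1)$. Thus $V_\kappa=\sum^*_{a,b\ge1}L_\kappa(a,b)$ and $f_0=V_2+1$. Let $Z$ be a sufficiently small fixed power of $X$.

### Tails

By Lemmas 4 and 6, the vectors with $ab<4X/Z$ contribute
$$\ll\sum_{ab<4X/Z}(X/ab)^{3/4}\ll XZ^{-1/4}\log X$$
to both $\sum^*L_\kappa$ and $\sum^*G$. Since $G\le\mu$, the vectors with $ab>XZ$ contribute $O(XZ^{-1/2}\log X)$ to $\sum^*G$.

The same bound holds for their contribution to $\sum^*L_\kappa$. Here $L\ll1$ by Lemma 4, so it suffices to count edges. Let an edge with normal $(a,b)$ join $(x_1,y_1)$ to $(x_2,y_2)$, with $x_1<x_2$. At most $\log_2N$ edges have $x_2>2x_1$. For the others, $y_1=\lceil N/x_1\rceil\le2N/x_1$ gives $x_2y_1\le4N$, so
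$$\sqrt{\frac{ab}{4N}}\le\sqrt{\frac{x_2-x_1}{x_2}\cdot\frac{y_1-y_2}{y_1}}\le\frac12\Big(\log\frac{x_2}{x_1}+\log\frac{y_1}{y_2}\Big).$$
The right side sums to $\log N$ over the whole chain. Hence $O(XZ^{-1/2}\log X)$ edges have $ab>XZ$.

### The main range

Consider the $O(\log^2X)$ rectangles $[2^i,2^{i+1})\times[2^j,2^{j+1})$ with $i,j\ge0$ and $X/Z\le2^{i+j}\le XZ$. Every vector outside them belongs to one of the two tails.

If $i\ge j$, the rectangle lies in $\Omega_{2Z}$ for $B=\min(2^j,\sqrt X)$, and Proposition 10 applies. If $i<j$, we use the symmetry $L(a,b)=L(b,a)$ and the reciprocity law
$$\bar a/b+\bar b/a\equiv1/(ab)\pmod 1. \tag{9}$$
By the remark after Lemma 6, this gives $G(\mu,\bar b/a)=G(\mu,\bar a/b)+O((ab)^{-1/2})$. Altogether,
$$V_\kappa=\sum_{n\in\mathbb Z}S_n+O(X^{1-\delta}),\qquad S_n=\sum^*_{a,b\ge1}g_n(\mu(a,b))\,e(n\bar a/b). \tag{10}$$

### Evaluation

For $n\ne0$, Lemma 6 gives
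$$S_n\ll\sum_{a,b}\min\big((X/ab)^3,n^{-2}\big)\ll X|n|^{-4/3}\log(X|n|).$$
So the terms with $|n|>Z$ contribute $O(X^{1-\delta})$ to (10).

Put $U_n(w)=\sum^*_{ab\le w}e(n\bar a/b)$. Dirichlet's divisor estimate and Möbius inversion give
$$U_0(w)=\frac w{\zeta(2)}\Big(\log w+2\gamma_0-1-2\frac{\zeta'(2)}{\zeta(2)}\Big)+O(w^{4/5}). \tag{11}$$
For $n\neq0$, (3) shows that the terms with $b<a$ contribute
$$\sum_{b\le\sqrt w}\Big(\Big(\frac w{b^2}-1\Big)\mathfrak c_b(n)+O(|n|b^{3/5})\Big)=\frac{\sigma_{-1}(|n|)}{\zeta(2)}w+O(|n|w^{4/5}).$$
By (9), the terms with $a<b$ contribute the complex conjugate, up to $O(|n|\log^2 2w)$. Hence
$$U_n(w)=\frac{2\sigma_{-1}(|n|)}{\zeta(2)}w+O(|n|w^{4/5}). \tag{12}$$
Both (11) and (12) also hold, trivially, for $0<w<1$.

Set $Y=16^{1/3}XD^{-2/3}$, so that $D/\mu=(ab/Y)^{3/2}$. By (4),
$$S_n=\int_1^\kappa\!\!\int_0^1\cos(\pi nx)\cos(\pi ny)\cdot\frac32\int_0^1U_n(Yt)\sqrt t\,dt\;dy\,dx .$$
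The function $D^{-8/15}$ is integrable on $[1,\infty)\times[0,1]$, so the errors in (11) and (12) can be integrated. We also have $\frac32\int_0^1t^{3/2}dt=\frac35$ and $\frac32\int_0^1t^{3/2}\log t\,dt=-\frac35\cdot\frac25$. With
$$\Lambda=\frac{3\cdot16^{1/3}}{5\zeta(2)}=\frac{36\cdot2^{1/3}}{5\pi^2},$$
we obtain
$$S_0=\Lambda X\int_1^\kappa\!\!\int_0^1\Big(\frac13\log\frac{16N}{D^2}+2\gamma_0-2\frac{\zeta'(2)}{\zeta(2)}-\frac75\Big)\frac{dy\,dx}{D^{2/3}}+O(X^{4/5}),$$
$$S_n=2\Lambda X\sigma_{-1}(|n|)J_\kappa(n)+O(|n|X^{4/5})\qquad(n\ne0).$$
Sum over $|n|\le Z$ and complete the series using (5), which also gives its absolute convergence. Together with (10), this proves Theorem 1. ∎

## 7. Proof of Theorem 2

We apply Proposition 10 to $\Omega_Z$ and evaluate the sum of $G$. Truncating the Fourier series at $|n|\le R$ costs $O(Z^2X/R)$. By (1) and (4), the functions $g_n(\mu(q))$ have size and Lipschitz constant $O(Z^C)$ in the variable $q/A$, uniformly in $n$. Replace them by constants on squares of side $A/R^2$, at a total cost of $O(Z^CX/R)$.

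On any rectangle in $\Omega_Z$, (3) gives $\sum^*e(n\bar a/b)\ll|n|Z^CX^{4/5}$ for $n\ne0$. The number of primitive vectors in such a rectangle is its area divided by $\zeta(2)$, with error $O(Z^CX^{4/5})$. By (2),
$$\sum^*_{q\in\Omega_Z}L_\kappa(q)=\frac1{\zeta(2)}\int_{\Omega_Z}g_0(\mu(q))\,dq+O(Z^CX^{1-\delta}).$$
Reflecting $K$ in the axes gives the same formula in the other three quadrants.

Take $Z$ to be a small fixed power of $X$. Each remaining vector satisfies $|q|>Z^{1/2}A$, or else $|q|\le Z^{1/2}A$ and $\min(|a|,|b|)<A/Z$.

* Vectors of the first kind contribute $O(XZ^{-1/2})$. Indeed $\sum^* L(q)|q|$ is the perimeter of $I(K)$, which is $O(r)=O(XA)$.
* By Lemma 4, vectors of the second kind contribute
$$\ll\sum\big(1+(A/|q|)^{3/2}\big)\ll XZ^{-1/2}+A^{3/2}\sum_{|b|<A/Z}(1+|b|)^{-1/2}\ll XZ^{-1/2}.$$

Since $0\le g_0\le\min(\mu,\sqrt\mu)$, the integral of $g_0(\mu(q))$ over these two regions is also $O(XZ^{-1/2})$. Therefore
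$$V_\kappa=\frac1{\zeta(2)}\int_{\mathbb R^2}g_0(\mu(q))\,dq+O(X^{1-\delta}).$$
Insert (4) and use polar coordinates. The radial integral is
$$\int_0^\infty\Big(1-\frac{Ds^3}{8r\rho}\Big)_+s\,ds=\frac65(r\rho)^{2/3}D^{-2/3}.$$
The main term is thus $\frac6{\pi^2}\cdot\frac65J_\kappa\operatorname{ap}(K_0)r^{2/3}$. ∎

## 8. Proof of Theorem 3

We use two estimates of Huxley [7]; see also [8]. For every $\epsilon>0$,
$$\#(K\cap\mathbb Z^2)=\operatorname{Area}K+O(r^{46/73+\epsilon})$$
for $K=rK_0+z_0$, uniformly in $z_0$, and
$$\mathcal D(w):=\sum_{xy\le w}1=w\log w+(2\gamma_0-1)w+O(w^{23/73+\epsilon}).$$

For the oval, Pick's formula gives $\operatorname{Area}I(K)=\#(K\cap\mathbb Z^2)-\frac12V_\infty(K)-1$. The assertion follows from Theorem 2.

For the hyperbola, the points $(k,\lceil N/k\rceil)$ with $1\le k\le N_1$, and their mirror images, are vertices of $I(H_N)$ [1, 3]. So $I(Q_N)$ is bounded by the part of the chain from $(N_1,N_2)$ to $(N_2,N_1)$ and by two segments meeting at $(N_2,N_2)$. Its lattice perimeter is
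$$V_\infty(H_N)-2(N_1-1)+2(N_2-N_1).$$
Pick's formula gives
$$\mathcal A_N=\operatorname{Area}Q_N-\#(Q_N\cap\mathbb Z^2)+\tfrac12V_\infty(H_N)+N_2-2X+O(1). \tag{13}$$
Here
$$\operatorname{Area}Q_N=N_2^2-N-N\log(N_2^2/N),\qquad \#(Q_N\cap\mathbb Z^2)=N_2^2-\mathcal D(N-1)+2\Sigma,$$
where
$$\Sigma=\sum_{x<N_1}\big(\lfloor(N-1)/x\rfloor-N_2\big)$$
counts the pairs of positive integers with $xy<N$ and $y>N_2$.

Let $X^{9/10}\le M\le X$ and $1\le m\le X$. Apply the fifth derivative test with $\lambda=mX^3/M^6$. It shows that $\sum e(m(N-1)/x)\ll X^{39/40}$ over any subinterval of $[M,2M]$. The Erdős–Turán inequality then gives
$$\sum_{x<N_1}\{(N-1)/x\}=X/2+O(X^{1-\delta}).$$
Also
$$\sum_{x<N_1}\frac1x=\log N_1+\gamma_0-\frac1{2N_1}-\frac1{12N_1^2}+O(N_1^{-4}).$$
Hence
$$\Sigma=N\log N_1+\gamma_0N-\frac N{2N_1}-\frac7{12}X-(N_1-1)N_2+O(X^{1-\delta}).$$
Combining these formulas,
$$\operatorname{Area}Q_N-\#(Q_N\cap\mathbb Z^2)=2(N_1N_2-N)-2N\log\frac{N_1N_2}N+\frac N{N_1}-2N_2+\frac76X+O(X^{1-\delta}).$$
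Since $0\le N_1N_2-N<N_1$, the right side equals $-N_2+\frac76X+O(X^{1-\delta})$. By (13),
$$\mathcal A_N=\tfrac12V_\infty(H_N)-\tfrac56N^{1/3}+O(N^{1/3-\delta}).$$
Theorem 1 with $\kappa=\infty$ completes the proof. ∎
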